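# A Homogeneous Paired Phase in the BEC Limit of the 2D Spin-Imbalanced Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature structure of the 2D spin-imbalanced Fermi gas with contact attraction deep in the BEC regime, at any fixed polarization and in the thermodynamic limit. We treat all states in which no two minority atoms come closer than a distance that is a vanishing fraction of the particle spacing. Within this class we prove that the lowest energy per atom exceeds that of an ideal mixture of pairs and excess fermions by an amount of exact order $\epsilon_F/|\ln k_Fa|$. Every low-energy state is a mixed fluid. It does not phase separate, contrary to mean-field theory and to a recent neural wave function study, and it has neither a pair crystal nor FFLO pairing on the scale of the Fermi momentum. The minority momentum density has a hole that becomes complete inside the Fermi circle of the excess atoms, and we find the height of the plateau around it. The intermediate coupling regime is not covered.

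***Introduction—***A two-component Fermi gas with unequal populations cannot pair all of its atoms. Where the excess atoms go is a basic question about fermionic superfluids, and it has been studied with planar atomic gases [1,2]. They may be expelled from the paired region, coexist with it in a Sarma phase [3], or drive a spatial modulation such as the Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state.

For the two-dimensional spin-imbalanced Fermi gas (2D SIFG), the available answers for the BEC limit disagree. Mean-field theory gives phase separation and no stable Sarma phase [4,5]. If the pairs are instead treated as point bosons [6,7], a weak repulsion between them can stabilize a mixture [8].

Lou *et al.* [9] recently optimized neural wave functions for 18 and 34 atoms and reported three regimes: (I) FFLO pairing, (II) a crystal of pairs, and (III) a phase-separated BEC regime. In regime (III) they found a hole in the minority momentum density, which they explained in mean-field theory.

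Rigorous results have not reached the energy scale on which these phases compete. Goto [10] proved $H\ge-\epsilon_b\sqrt{N^\uparrow N^\downarrow}$, where $\epsilon_b$ is the pair binding energy. This is sharp for equal populations. At finite polarization it lies below the pair threshold by a multiple of $\epsilon_b$ per atom, whereas the phases differ by at most a multiple of $\epsilon_F\ll\epsilon_b$.

In this Letter we resolve that scale in the BEC limit, for an arbitrarily large system and without a variational Ansatz. We impose one condition, stated below, which forbids pairs from fusing into larger molecules. We confirm the hole beyond mean-field theory and show that the phase separation does not persist.

***Localization Method—***Let $a$ be the scattering length, $\eta=\ln(k_Fa)$ and $\lambda=-\eta$. Call a state *separated* if it vanishes whenever two minority atoms are closer than

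$$R=a\,e^{\sqrt\lambda}.$$

Since $k_FR=e^{-\lambda+\sqrt\lambda}\to0$, the condition leaves every structure on the scale of the particle spacing available, including crystals and islands of distinct pairs. The majority atoms are unrestricted. Equivalently, one may add a hard core of this range between minority atoms.

We draw a disc of radius $R/2$ around each minority atom and sort the majority atoms into these discs and the exterior with an IMS partition of unity [11]. A few-body inequality shows that each disc prefers to hold exactly one majority atom, with enough margin to pay for the localization. The exterior atoms keep their Fermi pressure. The resulting lower bound contains positive terms that measure every departure from the ideal mixture, and a trial state shows that these terms are small.

Separating low from high momenta follows Lieb, Seiringer and Solovej [12]. The logarithmic trial factor and the use of kinetic energy to detect crowding follow the theory of the dilute Bose gas [13,14]. All proofs are in the End Matter.

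***Results—***With $\hbar=2m=1$, the Hamiltonian in a periodic square of area $\Omega$ is

$$H=-\sum_{i=1}^{N^\uparrow}\nabla_{x_i}^2-\sum_{j=1}^{N^\downarrow}\nabla_{y_j}^2-\sum_{i,j}V(x_i-y_j).\tag{1}$$

Here $V(r)=g\,r_0^{-2}v(r/r_0)$, where $v\ge0$ is bounded, radial and supported in the unit disc. We choose the smallest $g$ for which the regular zero-energy solution of $h=-2\nabla^2-V$ is proportional to $\ln(a/r)$ for $r\ge r_0$. For small $r_0$, $h$ has one bound state $\varphi_0$, of energy $-\epsilon_b$. As $r_0\to0$ [15],

$$\frac{4\pi}{g\int v}=\ln\frac a{r_0}+\text{const}+o(1),\qquad \epsilon_b=2\kappa^2\to\frac{8e^{-2\gamma}}{a^2},\qquad\varphi_0\to\frac{\kappa K_0(\kappa r)}{\sqrt\pi}.$$

As in Ref. [9], we set $k_F^2=2\pi(N^\uparrow+N^\downarrow)/\Omega=1$, so $\epsilon_F=1$. The polarization $p=(N^\uparrow-N^\downarrow)/(N^\uparrow+N^\downarrow)$ is fixed in $(0,1)$. The excess atoms have density $\rho_F=(N^\uparrow-N^\downarrow)/\Omega$ and Fermi momentum $\tilde k_F=\sqrt{4\pi\rho_F}$. Let $n_0(k)$ be the indicator function of $|k|<\tilde k_F$. We measure energies from the ideal mixture:

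$$\Delta=\frac{\langle H\rangle+\epsilon_bN^\downarrow}{\Omega}-2\pi\rho_F^2 .$$

We write $\rho_\sigma(x)$ and $n_\sigma(k)$ for the real-space and momentum densities. Tile the box with equal square cells $Q$ that hold between two and three minority atoms on average, and let $m_Q$ be the number in $Q$. Let $\varphi\ge0$ be $\varphi_0$, smoothly cut off to $r\le R_1=\lambda^2a$ and normalized, and put $\varphi_y=\varphi(\cdot-y)$. A pair of momentum $q$ is annihilated by

$$b_q=\Omega^{-1/2}\int dy\,e^{-iq\cdot y}\,c_\uparrow(\varphi_y)\,c_\downarrow(y).$$

For each $\lambda$, we take $\Omega$ sufficiently large and then $r_0$ sufficiently small. The positive constants $c,C$ do not depend on $\lambda$, $\Omega$, $r_0$ or the state.

**Theorem.** *For all sufficiently large $\lambda$:*

*(i) Energy. The minimum of $\Delta$ over separated states satisfies*

$$c/\lambda\le\min\Delta\le C/\lambda .$$

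*Moreover, for any fixed $A$, every separated state with $\Delta\le A/\lambda$ has the following properties.*

*(ii) No phase separation:*

$$\int|\rho_\uparrow-\rho_\downarrow-\rho_F|\,dx\le C\lambda^{-1/4}\Omega,\qquad\sum_Q\langle m_Q^2\rangle\le C\Omega .$$

*(iii) No crystal and no fast pairs. For every displacement $r$,*

$$\int|\rho_\downarrow(x+r)-\rho_\downarrow(x)|\,dx\le C(1+|r|)\lambda^{-1/2}\Omega .$$

*For every $0<q_0\le1$,*

$$\sum_q\langle b_q^\dagger b_q\rangle\ge N^\downarrow-\frac{C\Omega}\lambda,\qquad\sum_{|q|\ge q_0}\langle b_q^\dagger b_q\rangle\le\frac{C\Omega}{\lambda q_0^2}.$$

*(iv) Fermi circle and hole. For every fixed $k_0$,*

$$\sum_{|k|\le k_0}|n_\uparrow(k)-n_0(k)|\le C\lambda^{-1/2}\Omega .$$

*For every fixed smooth wave packet $f$ of compact support, as $\lambda\to\infty$,*

$$\frac1\Omega\sum_k|\hat f(k)|^2\left[\frac{n_\downarrow(k)}{\nu}-\bigl(1-n_0(k)\bigr)\right]\to0,\qquad\nu=2(1-p)\frac{\epsilon_F}{\epsilon_b}.\tag{2}$$

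The theorem covers low-energy states that break translation symmetry, which is how phases were identified in Ref. [9].

The second bound in (ii) and the Cauchy–Schwarz inequality show that any union of cells holding half of the minority atoms has area at least $c\Omega$. The first bound shows that the mean excess density on such a set is $\rho_F+O(\lambda^{-1/4})$. The pairs therefore neither shrink into small droplets nor expel the excess atoms.

Part (iii) says that almost all minority atoms are paired, with pair momenta of order $k_F/\sqrt{|\eta|}$ or less. This excludes both a crystal and FFLO pairing with a wave vector of order $k_F$.

Equation (2) gives the minority momentum density at any fixed resolution. It is a plateau of height $\nu$ outside the Fermi circle of the excess atoms, and it vanishes relative to $\nu$ inside.

***Discussion—***Of the features reported for regime (III) in Ref. [9], the Fermi circle, the slow pairs and the hole survive as $\eta\to-\infty$ in the thermodynamic limit. Phase separation does not. A separated state with a demixed or crystalline profile of fixed contrast has a higher energy than the trial state of Appendix IV. It therefore cannot be a ground state of Eq. (1), with or without the separation condition.

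Part (i) locates the error of mean-field theory, whose interaction energy stays of order $\epsilon_F$ per atom. The true value within the separated class falls as $1/|\eta|$. Heuristically, the repulsion between pairs is of order $1/|\eta|$, while the fermion-mediated attraction that drives demixing is of order $1/\eta^2$, as in Bose–Fermi mixtures [8].

The result has two limitations. First, it is asymptotic, and the threshold on $\lambda$ in the proof is very large. It does not decide whether the crystal reported near $\eta\approx-0.5$ is real, or whether the gas demixes at the simulated values $\eta\ge-1.5$. It shows that, among separated states, both phases must end at finite coupling.

Second, we have not proved that the unrestricted ground state is described by separated states. That requires excluding bound clusters with two or more minority atoms and an excess of majority atoms. We know of no evidence for such clusters at equal masses, where even the trimer is unbound [16]. Excluding them is the natural next step.

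## End Matter

Throughout, $\tau$ denotes an error bounded by $Ce^{-c\lambda}$, and $o(1)$ refers to $\lambda\to\infty$. Outside the range of $V$, $\varphi_0$ is proportional to $K_0(\kappa r)$. Replacing it by $\varphi$ therefore changes norms and energies by at most $\tau$, even after multiplication by a power of $1/a$.

***Appendix I: One minority atom—***We need a few-body input that is sharper than the stability bounds of Refs. [10,17]. Consider $n$ fermions and one minority atom in the plane, with

$$K=-\alpha\sum_i\nabla_{x_i}^2-\beta\nabla_y^2,\qquad H_n^*=K-\sum_iV(x_i-y),\qquad\alpha=\tfrac{18}{19},\quad\beta=\tfrac{20}{19}.$$

Since $\alpha+\beta=2$, the two-body binding energy is unchanged.

**Lemma 1.** *For each $n$, $\liminf_{r_0\to0}\,(\inf\operatorname{spec}H_n^*+\epsilon_b)\ge0$.*

*Proof.* Write $dk$ for $d^2k/(2\pi)^2$. Regard a state as a function $\Phi(k')$ of the minority momentum, with values in the majority Fock space. The contact amplitude is $(D\Phi)(P)=\int dk\,c_k\Phi(P-k)$, so that $D^\dagger D=\sum_i\delta(x_i-y)$. We first prove

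$$D^\dagger D\le\frac{e^{tK}}{8\pi t}\qquad(t>0).\tag{3}$$

By scaling, take $t=1$. Since $\prod_ie^{\alpha k_i^2}\ge1+\sum_i(e^{\alpha k_i^2}-1)$,

$$e^K\ge e^{\beta k'^2}+e^{\beta k'^2}\int dk\,(e^{\alpha k^2}-1)\,c_k^\dagger c_k .\tag{4}$$

For an arbitrary vector $\xi$, insert $1=X+(1-X)$ into $2\operatorname{Re}\langle\xi,D\Phi\rangle$, where

$$X=e^{-\alpha k^2-\beta k\cdot P}=e^{-\beta P^2/2}\;e^{\beta(P-k)^2/2}\;e^{-(2+\alpha)k^2/2}.$$

Because $X$ factorizes, its contribution in position space contains a single majority annihilator, for the mode $e^{-(2+\alpha)k^2/2}$ centered on the minority atom. By the Pauli principle this operator has squared norm $1/[4\pi(2+\alpha)]$.

Apply the Cauchy–Schwarz inequality to the $X$ part using the first term of Eq. (4), and to the $1-X$ part using the second. This gives

$$2\operatorname{Re}\langle\xi,D\Phi\rangle\le\langle\Phi,e^K\Phi\rangle+\int dP\,I(P)\|\xi(P)\|^2,$$

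$$I(P)=\frac{e^{-\beta P^2}}{4\pi(2+\alpha)}+\int dk\,\frac{(1-X)^2e^{-\beta(P-k)^2}}{e^{\alpha k^2}-1}.$$

Expand the denominator in a geometric series and put $m_l=2+l\alpha$. The integrals are Gaussian:

$$4\pi e^{\beta P^2}I=\frac1{m_1}+\sum_{l\ge0}\left[\frac{e^{\beta^2P^2/m_l}}{m_l}-\frac{2e^{\beta^2P^2/(4m_{l+1})}}{m_{l+1}}+\frac1{m_{l+2}}\right].$$

At $P=0$ the right side telescopes to $1/2$. By convexity,

$$\sigma:=\sum_{l\ge1}m_l^{-2}\le\int_{1/2}^\infty\frac{ds}{(2+\alpha s)^2}=\frac{361}{846}<0.43 .$$

The coefficient of $\beta P^2$ is $\beta(\frac14+\frac\sigma2)<0.49$. For $j\ge2$, the coefficient of $(\beta P^2)^j/j!$ is at most $\beta(\beta/2)^{j-1}(\frac14+\sigma)<0.38$. Comparison with the series of $e^{\beta P^2}/2$ gives $I\le1/(8\pi)$. Taking $\xi=8\pi D\Phi$ proves Eq. (3).

We now use two published facts.

* The contact Hamiltonian is bounded below by $-z$ whenever its Skornyakov–Ter-Martirosyan operator is nonnegative [17]. In heat-kernel form, with $\epsilon_b$ at its limiting value, that operator is
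$$\int_0^\infty dt\left[\frac{e^{-t\epsilon_b}}{8\pi t}-e^{-tz}De^{-tK}D^\dagger\right].$$
By Eq. (3), it is nonnegative at $z=\epsilon_b$.
* For fixed particle number, arbitrary masses and potentials scaled as above, the Schrödinger operator converges to the contact Hamiltonian in the norm resolvent sense [18].

It remains to exclude spectrum escaping to $-\infty$. Translating $y$ commutes with $K$, so Eq. (3) bounds the norm of $e^{-tK/2}\sum_iV(x_i-y)\,e^{-tK/2}$ by $g\int v/(8\pi t)$. This norm is also at most $n\|V\|_\infty$, which we use for $t<r_0^2$. Integrating over $t$, the Birman–Schwinger operator at energy $-z$ has norm at most

$$\frac{g\int v}{4\pi}\left[\ln\frac1{r_0\sqrt z}+C_n\right].$$

For a sufficiently large fixed $z$, this is below one for all small $r_0$. ∎

Only $n\le N^\uparrow$ occurs below. We may thus assume $H_n^*\ge-\epsilon_b-\tau$.

***Appendix II: The energy in one disc—***Put $s(r)=\ln(2r/a)$. Let $\vartheta=0$ for $r\le R_1$ and $\vartheta=\pi/2$ for $r\ge R/2$. In between, let

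$$\vartheta(r)=\sqrt\zeta\,\ln\frac{s(r)}{s(R_1)},$$

with $\zeta$ fixed by continuity. Since $s(R/2)/s(R_1)=\sqrt\lambda/\ln(2\lambda^2)\to\infty$, we have $\zeta=o(1)$. Define $\Upsilon=(\vartheta')^2$. It equals $\zeta/(rs)^2$ on the annulus and zero elsewhere.

Let $H_n$ be Eq. (1) for $n$ majority atoms and one minority atom. Let $P$ be its total momentum, and write $\hat n(f)=c_\uparrow^\dagger(f)c_\uparrow(f)$.

**Lemma 2.** *On states supported where all $|x_i-y|\le R/2$,*

$$H_n-2\sum_i\Upsilon(x_i-y)+\epsilon_b\ge c\left[\frac{1-\hat n(\varphi_y)}{a^2}+\frac{|n-1|}{R^2}+\delta_{n1}P^2\right]-(n+1)\tau .$$

*Proof.* Let $e_1\le e_2$ be the lowest Dirichlet eigenvalues of $h-80\Upsilon$ in the disc.

*First eigenvalue.* We have $h+\epsilon_b\ge\epsilon_b(1-|\varphi_0\rangle\langle\varphi_0|)$, $160\|\Upsilon\|_\infty\le\epsilon_b$ and $\langle\varphi_0,\Upsilon\varphi_0\rangle\le\tau$. Splitting a function into its components along and orthogonal to $\varphi_0$ gives $e_1\ge-\epsilon_b-\tau$.

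*Second eigenvalue.* Consider the codimension-one space of functions $\psi$ whose angular average vanishes at $r=a/2$. There are three contributions.

1. For nonzero angular momentum, $-\nabla^2\ge r^{-2}\ge V+80\Upsilon$. Hence $h-80\Upsilon\ge-\nabla^2\ge c/R^2$.
2. For the radial part in $r>a/2$, Hardy's inequality $\int|\nabla\psi|^2\ge\frac14\int|\psi|^2/(rs)^2$ absorbs $80\Upsilon$. The remaining $\int|\nabla\psi|^2$ is at least $cR^{-2}\int|\psi|^2$.
3. For the radial part in $r<a/2$, write $\psi=w\chi$, where $w$ is the zero-energy solution. It satisfies $\ln2\le w\le\ln(a/r)$ there. The energy is $2\int w^2|\nabla\chi|^2$, and $|\chi(r)|^2\le C\ln(a/2r)\int w^2|\nabla\chi|^2$. The energy is therefore at least $ca^{-2}\int|\psi|^2$.

The min–max principle gives $e_2\ge c/R^2$.

Now let $h_i=-2\nabla_{x_i}^2-V(x_i-y)$ and $\Upsilon_i=\Upsilon(x_i-y)$. Comparing coefficients gives the identity

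$$H_n-2\sum_i\Upsilon_i=\frac{19}{20}H_n^*+\frac1{40}\sum_i(h_i-80\Upsilon_i)+\frac1{40}\sum_ih_i .$$

Lemma 1 bounds the first term. It applies in the periodic box because, at fixed total momentum, our states are also states of relative motion in the plane. For $n\ge1$, the Pauli principle bounds the second sum by $e_1+(n-1)e_2$. The third sum is at least $-\epsilon_b\hat n(\varphi_y)-n\tau$.

This proves the claim for $n\ge2$. For $n=1$, average the resulting bound with

$$H_1-2\Upsilon=\tfrac12P^2+h-2\Upsilon\ge\tfrac12P^2-\epsilon_b-\tau.$$

For $n=0$, the left side of the lemma is at least $\epsilon_b$. ∎

***Appendix III: The lower bound—***Let $\Psi$ be a normalized separated state, and let $Y$ denote the minority positions. Define

$$J_j(x)=\cos\vartheta(|x-y_j|),\qquad J_0(x)=\prod_j\sin\vartheta(|x-y_j|).$$

The discs are disjoint, so $J_0^2+\sum_jJ_j^2=1$. For each assignment $S$ of the majority atoms to the discs and the exterior, put $\Psi_S=\Psi\prod_iJ_{S(i)}(x_i)$. Write $\langle\cdot\rangle_*=\sum_S\langle\Psi_S,\cdot\,\Psi_S\rangle$, and let $n_j$ be the number of atoms assigned to disc $j$. The IMS formula reads

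$$\langle H\rangle=\Bigl\langle H-2\sum_{i,j}\Upsilon(x_i-y_j)\Bigr\rangle_* .$$

The factor two counts the derivatives in $x_i$ and in $y_j$. Cross terms between different $i$ vanish because $\sum_lJ_l\nabla J_l=0$.

In $\Psi_S$, minority atom $j$ interacts only with the atoms assigned to its disc, so Lemma 2 applies to each disc. Define

$$T=\sum_j\langle\delta_{n_j1}P_j^2\rangle_*,\qquad B_1=\sum_j\langle1-\hat n(\varphi_{y_j})\rangle,\qquad B_2=\sum_j\langle|n_j-1|\rangle_* .$$

The partition does not alter $B_1$, because $J_j=1$ on the support of $\varphi_{y_j}$.

The wave function of an exterior atom vanishes within $R_1$ of each $y_j$. Hardy's inequality on the annuli then gives

$$2\int\sum_j\Upsilon(x-y_j)|\psi|^2\le8\zeta\int_{\mathcal D}|\nabla\psi|^2,$$

where $\mathcal D$ is the union of the discs. If $K_{\rm out}$ is the exterior kinetic energy, it follows that

$$\langle H\rangle+\epsilon_bN^\downarrow\ge(1-8\zeta)K_{\rm out}-\tau\Omega .\tag{5}$$

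For a sharper bound, note that the exterior form is at least $\int W|\nabla\psi|^2$, with $W=1-\frac12\mathbf 1_{\mathcal D}$. Put $\mu=\tilde k_F^2$, and let $\Pi$ project onto $k^2\le4\mu\lambda^2$. Completing the square gives

$$\int W|\nabla\psi|^2\ge\|\nabla\Pi\psi\|^2-\int_{\mathcal D}|\nabla\Pi\psi|^2 .$$

Combine this, with weight $1-\lambda^{-2}$, with the bound $W\ge\frac12$, with weight $\lambda^{-2}$:

$$\int W|\nabla\psi|^2\ge(1-\lambda^{-2})\langle\psi,\min(k^2,2\mu)\psi\rangle-\int_{\mathcal D}|\nabla\Pi\psi|^2 .$$

The last form has trace at most $C\lambda^4|\mathcal D|\le\tau\Omega$.

Let $\gamma_Y$ be the majority density matrix conditioned on $Y$. The exterior density matrix is $\gamma_Y^{\rm out}=J_0\gamma_YJ_0$, which lies between $0$ and $1$. Let $n_{\rm out}(k)$ be its momentum density averaged over $Y$. With $\omega(k)=\min(|k^2-\mu|,\mu)$,

$$\sum_k\min(k^2,2\mu)\,n_{\rm out}=\mu N_{\rm out}-\sum_k(\mu-k^2)_++\sum_k\omega\,|n_{\rm out}-n_0| .$$

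Here $N_{\rm out}\ge\rho_F\Omega-B_2$. Also, $\mu\rho_F-\Omega^{-1}\sum_k(\mu-k^2)_+\to2\pi\rho_F^2$ as $\Omega\to\infty$. The term $\mu B_2$ is absorbed by $cB_2/R^2$. We obtain

$$\boxed{\;\sum_k\omega\,|n_{\rm out}-n_0|+T+\frac{B_1}{a^2}+\frac{B_2}{R^2}\le C\left(\Delta+C\lambda^{-2}\right)\Omega\;}\tag{6}$$

for every separated state.

***Appendix IV: The upper bound—***Tile the box with squares of side $\ell_0\simeq\lambda$. Distribute the pairs and the excess atoms among them as evenly as possible. Confine the pair centers and the excess atoms with Dirichlet walls placed a distance $R$ inside each square.

In one square, let $\Phi$ be the lowest Slater determinant for the excess atoms, multiplied by the lowest mode for each pair center. Its kinetic energy is $E_0=2\pi\rho_F^2\ell_0^2+O(\ell_0)$. Its pair–pair and pair–atom densities are bounded by $C$.

Let $F$ be the minimum, over all pair–pair and pair–atom distances $r$, of

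$$\frac{\ln(r/2R)}{\ln(\lambda^{-2}/2R)},$$

clipped to $[0,1]$. Then

$$1-\|F\Phi\|^2\le C\ell_0^2\lambda^{-4}\le C\lambda^{-2},\qquad\int|\nabla F|^2\Phi^2\le C\ell_0^2/\lambda .$$

Since $\Phi$ is an eigenfunction of the kinetic energy, the normalized state $F\Phi$ has kinetic energy at most $E_0+C\ell_0^2/\lambda$.

Give each pair the internal state $\varphi$, take the product over squares, and antisymmetrize. Each minority atom has exactly one majority atom within $R_1$. Distinct pairings therefore have disjoint supports, and $V$ acts only within pairs. Each pair adds at most $-\epsilon_b+\tau$ to the energy. The state is separated and has $\Delta\le C/\lambda$.

***Appendix V: Densities and pair momenta—***Define the pair amplitudes

$$\Xi_y=c_\uparrow(\varphi_y)c_\downarrow(y)\Psi,\qquad\Xi_y'=\prod_i\sin\vartheta(|x_i-y|)\;\Xi_y .$$

The second is the part with no other majority atom assigned to the disc at $y$. The remaining partition factors do not depend on $y$, and their squares sum to one. Differentiating in $y$ moves the pair rigidly. Hence

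$$\int\|\Xi_y\|^2dy=N^\downarrow-B_1,\qquad\int\|\nabla_y\Xi_y'\|^2dy\le T,\tag{7}$$

$$\int\|\Xi_y-\Xi_y'\|^2dy\le\int\left(\|\Xi_y\|^2-\|\Xi_y'\|^2\right)dy\le B_2 .\tag{8}$$

At each minority configuration, $\|\Xi_y'\|^2$ is at most the corresponding probability weight in $\Psi$. The total missing weight is at most $B_1+B_2$.

*Crowding.* If $m_Q\ge2$, divide $Q$ into $\lfloor\sqrt{m_Q/2}\rfloor^2$ equal subsquares. At least half of its minority atoms then share a subsquare with another one. Thus

$$\sum_Qm_Q^2\le N^\downarrow+2\sum_jm_{Q(j)}\mathbf 1(j\text{ shares a subsquare}).$$

Separation implies $m_Q\le C/R^2$. Replacing the probability weight by $\|\Xi_y'\|^2$ in the last sum therefore costs at most $C(B_1+B_2)/R^2$.

Now fix the other minority atoms. On a shared subsquare of side $d$, $\Xi_y'$ vanishes within $R$ of another atom. Integrating along rays from that atom gives

$$\int\|\Xi_y'\|^2dy\le Cd^2\bigl(1+\ln_+(d/R)\bigr)\int\|\nabla_y\Xi_y'\|^2dy .$$

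Since $d^2\le C/m_Q$, we conclude that

$$\sum_Q\langle m_Q^2\rangle\le N^\downarrow+C\lambda\left[T+(B_1+B_2)/R^2\right].\tag{9}$$

The left side is at least $2N^\downarrow$, by the choice of cell size. Equations (6) and (9) therefore give $\Delta\ge c/\lambda$, which completes (i).

From now on assume $\Delta\le A/\lambda$. The left side of Eq. (6) is then at most $C\Omega/\lambda$, and Eq. (9) gives the second bound in (ii).

*Pairs.* Equations (7) and (8), with Plancherel's theorem, give both pair bounds in (iii). The function $\|\Xi_y'\|^2$ differs from $\rho_\downarrow(y)$ by at most $\tau\Omega$ in $L^1$. Translating it by $r$ changes it by at most $2|r|\sqrt{N^\downarrow T}$ in $L^1$. This completes (iii).

*Fermi circle.* Treating the shell $|k^2-\mu|\le\lambda^{-1/2}$ separately in Eq. (6) gives

$$\mathcal X:=\sum_k|n_{\rm out}-n_0|\le C\lambda^{-1/2}\Omega .$$

For each $k$ we have $|\sqrt{n_\uparrow}-\sqrt{n_{\rm out}}|\le\sqrt{|\mathcal D|/\Omega}\le\tau$. This proves the first part of (iv).

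*Excess density.* Let $\Pi_F$ project onto the Fermi disc, and let $\mathbb E$ average over $Y$. The diagonal blocks of $\gamma_Y^{\rm out}-\Pi_F$ have mean total trace norm $\mathcal X$. Each off-diagonal block has mean trace norm at most $\sqrt{\mathcal X\operatorname{tr}\Pi_F}$, by the Cauchy–Schwarz inequality. Hence

$$\mathbb E\,\|\gamma_Y^{\rm out}-\Pi_F\|_1\le C\lambda^{-1/4}\Omega .\tag{10}$$

The exterior density is therefore within $C\lambda^{-1/4}\Omega$ of $\rho_F$ in $L^1$.

The density of majority atoms assigned to discs equals $\varphi^2*\|\Xi'\|^2$, up to an $L^1$ error $C(B_2+\sqrt{N^\downarrow B_1})\le\tau\Omega$. The convolution changes $\|\Xi'\|^2$ by at most $2R_1\sqrt{N^\downarrow T}\le\tau\Omega$. This density is thus within $\tau\Omega$ of $\rho_\downarrow$, which completes (ii).

***Appendix VI: The hole—***Normalize $f$, let it be supported in a disc of radius $\ell$, and put $f_z=f(\cdot-z)$. Constants may now depend on $f$. We have

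$$\sum_k|\hat f(k)|^2n_\downarrow(k)=\int dz\,\|c_\downarrow(f_z)\Psi\|^2 .$$

Put $\phi=\int\varphi$, so that $\phi^2=(8\pi/\epsilon_b)(1+o(1))$. Steps 2–4 show that

$$c_\downarrow(f_z)\Psi\simeq\phi\,c_\uparrow^\dagger(\bar f_z)\,\Xi_z ,\tag{11}$$

with an error whose squared norm, integrated over $z$, is $o(a^2\Omega)$. We use a cutoff $\Lambda$, which tends to infinity after $\lambda$.

*Step 1: Dense exterior regions are rare.* Let $u_Q$ count the exterior atoms in $Q$. We claim that

$$\sum_Q\langle u_Q^2\,\mathbf 1(u_Q>\Lambda)\rangle_*\le\bigl(C\Lambda^{-1/2}+o(1)\bigr)\Omega .\tag{12}$$

Group the cells into rectangular blocks with sides comparable to $d=c\sqrt\Lambda$. Split configuration space according to which block contains each exterior atom.

Suppose a block holds $u$ exterior atoms with kinetic energy $t$. Filling the Neumann levels gives $t-\mu u+E\ge0$, where $E=2\pi\rho_F^2\times(\text{block area})+O(d)$.

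If $u>\Lambda$, then $t\ge cu^2/d^2\ge2\mu u$, provided the constant in $d$ is small. In that case

$$t-\mu u+E\ge t/2\ge c\sum_{Q\subset\text{block}}u_Q(u_Q-1),$$

where the last inequality uses the Neumann levels of the individual cells.

Summed over blocks, the expectation of $t-\mu u+E$ is

$$K_{\rm out}-\mu N_{\rm out}+2\pi\rho_F^2\Omega+O(\Omega/d).$$

By Eqs. (5) and (6), this is at most $(o(1)+C/d)\Omega$. This proves Eq. (12).

*Step 2: Inserting the pair.* Write $c_\downarrow(y)\Psi=c_\uparrow^\dagger(\varphi_y)\Xi_y+e_y$. Then $\int\|e_y\|^2dy=B_1\le Ca^2\Omega/\lambda$. By Plancherel's theorem, $e_y$ contributes negligibly to Eq. (11). The remaining term is

$$\int_{\mathcal A}dy\,\bar f_z(y)\,c_\uparrow^\dagger(\varphi_y)\,\Xi_y .$$

Here the other minority positions are held fixed, and $\mathcal A$ is the set of points at least $R$ from all of them.

*Step 3: Replacing $\Xi_y$ by $\Xi_z$.* Let $\mathcal N_z$ count the majority atoms within $\ell+1$ of $z$ and at least $R/2$ from the other minority atoms. Integration over $\mathcal A\cap\operatorname{supp}f_z$ gives $\int\hat n(\varphi_y)\,dy\le\phi^2\mathcal N_z$.

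Test against an arbitrary vector and use $(\mathcal N_z+1)^{-1/2}c_\uparrow(\varphi_y)=c_\uparrow(\varphi_y)\mathcal N_z^{-1/2}$. For any family $\xi_y$, this gives

$$\Bigl\|\int_{\mathcal A}\bar f_z(y)\,c_\uparrow^\dagger(\varphi_y)\xi_y\,dy\Bigr\|^2\le\phi^2\int|f_z(y)|^2\langle\xi_y,(\mathcal N_z+1)\xi_y\rangle\,dy .$$

Take $\xi_y=\Xi_y-\Xi_z$ and integrate over $z$. By Eqs. (7) and (8), the part with $\mathcal N_z\le\Lambda$ is at most $C\phi^2\Lambda(T+B_2)=o(a^2\Omega)$.

For the other part, bound the contributions of $\Xi_y$ and $\Xi_z$ separately, and enlarge the counting radius to $2\ell+1$ around the removed pair. Every counted atom is either exterior or assigned to that pair's disc, and the partner has been removed. The count is thus at most $u_j+(n_j-1)_+$, where $u_j$ counts the exterior atoms within this radius of $y_j$. This part is therefore at most

$$C\phi^2\Bigl[B_2+\sum_j\langle u_j\mathbf 1(u_j>\Lambda/2)\rangle_*\Bigr].$$

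Each counting disc meets a bounded number of cells. By the Cauchy–Schwarz inequality, the sum over $j$ is at most

$$C\Bigl(\sum_Q\langle m_Q^2\rangle\Bigr)^{1/2}\Bigl(\sum_Q\langle u_Q^2\mathbf 1(u_Q>c\Lambda)\rangle_*\Bigr)^{1/2}\le\bigl(C\Lambda^{-1/4}+o(1)\bigr)\Omega .$$

The replacement is therefore negligible.

*Step 4: Identifying the mode.* The operator now acting on $\Xi_z$ creates the mode $\varphi*(\mathbf 1_{\mathcal A}\bar f_z)$. This differs in norm from $\phi\bar f_z$ by at most $C\phi(R_1+R\sqrt m)$, where $m$ counts the other minority atoms within $\ell+1$ of $z$. By (ii), $\int\langle\Xi_z,m\,\Xi_z\rangle dz\le C\Omega$. This proves Eq. (11).

*Step 5: Pauli blocking.* Anticommute $c_\uparrow^\dagger(\bar f_z)$ through $c_\uparrow(\varphi_z)$. The anticommutator is $O(a)$. Dropping $c_\uparrow(\varphi_z)$ afterwards changes the integrated squared norm by at most $B_1$. Hence

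$$\int dz\,\|c_\uparrow^\dagger(\bar f_z)\Xi_z\|^2=\mathbb E\sum_j\Bigl(1-\langle\bar f_{y_j},\gamma_Y\bar f_{y_j}\rangle\Bigr)+o(\Omega).$$

Replacing $\gamma_Y$ by $\gamma_Y^{\rm out}$ costs at most $CR\sqrt{m+1}$ per term, which sums to at most $\tau\Omega$.

Discard those $j$ with more than $\Lambda$ minority atoms within $2\ell$. By (ii), their mean number is at most $C\Omega/\Lambda$. For the others, the Gram matrix of the packets has at most $\Lambda$ nonzero entries per row, so $\sum_j|\bar f_{y_j}\rangle\langle\bar f_{y_j}|\le\Lambda$. By Eq. (10), replacing $\gamma_Y^{\rm out}$ by $\Pi_F$ then costs at most $C\Lambda\lambda^{-1/4}\Omega$. Therefore

$$\sum_k|\hat f|^2n_\downarrow=\phi^2\,\frac{N^\downarrow}\Omega\sum_k|\hat f|^2(1-n_0)+o(a^2\Omega).$$

Since $N^\downarrow/\Omega=(1-p)/(4\pi)$, we have $\phi^2N^\downarrow/\Omega=\nu\,(1+o(1))$. This proves Eq. (2) and completes the theorem. ∎

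## References

[1] W. Ong, C. Cheng, I. Arakelyan, and J. E. Thomas, Phys. Rev. Lett. **114**, 110403 (2015).

[2] D. Mitra, P. T. Brown, P. Schauß, S. S. Kondov, and W. S. Bakr, Phys. Rev. Lett. **117**, 093601 (2016).

[3] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963).

[4] L. He and P. Zhuang, Phys. Rev. A **78**, 033613 (2008).

[5] G. J. Conduit, P. H. Conlon, and B. D. Simons, Phys. Rev. A **77**, 053617 (2008).

[6] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **96**, 150404 (2006).

[7] E. Taylor, A. Griffin, and Y. Ohashi, Phys. Rev. A **76**, 023614 (2007).

[8] P. Cordioli, L. Pisani, and P. Pieri, arXiv:2602.15598.

[9] W. T. Lou *et al.*, *Uncovering Exotic Paired States in the 2D Spin-Imbalanced Fermi Gas with Neural Wave Functions*, arXiv:2604.24883.

[10] Y. Goto, *Stability and Thermodynamic Limit of N+M Fermion Systems with Point Interactions*, arXiv:2612.22150.

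[11] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[12] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[13] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[14] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

[15] S. Albeverio, F. Gesztesy, R. Høegh-Krohn, and H. Holden, *Solvable Models in Quantum Mechanics* (Springer, 1988).

[16] L. Pricoupenko and P. Pedri, Phys. Rev. A **82**, 033625 (2010).

[17] M. Griesemer and U. Linden, *Stability of the two-dimensional Fermi polaron*, arXiv:1709.02691.

[18] M. Griesemer and M. Hofacker, *From Short-Range to Contact Interactions in Two-dimensional Many-Body Quantum Systems*, arXiv:2103.06834.
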